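\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcounter{res}[section]\numberwithin{res}{section}
\newtheorem{thm}[res]{Theorem}
\newtheorem{lem}[res]{Lemma}
\newtheorem{prop}[res]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[res]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\FF}{\mathbb F}\newcommand{\RR}{\mathbb R}
\newcommand{\kup}[1]{\langle #1\rangle}
\newcommand{\kupo}[1]{\langle #1\rangle_\omega}
\newcommand{\mcD}{\mathcal D}\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcK}{\mathcal K}\newcommand{\mcS}{\mathcal S}
\newcommand{\mcI}{\mathcal I}\newcommand{\mcL}{\mathcal L}
\newcommand{\bL}{\mathbf L}\newcommand{\bb}{\mathbf b}
\newcommand{\odd}{\operatorname{odd}}\newcommand{\gr}{\operatorname{gr}}
\title{State spaces of seamed surfaces and cuts in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
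\begin{abstract}
We determine the state spaces of all collections of marked circles for the two
$SL(2)$ evaluations of seamed surfaces due to Khovanov and Robert. For the first
evaluation they are always free, with explicit graded rank and Gram determinant.
For the second they are free away from $2$, and free when at most three circles
are unbalanced; with four they need not be. The middle sections prove the main
tool, an integral refinement of Seymour's theorem on $T$-joins.
\end{abstract}
\maketitle
\tableofcontents

\section{Two state spaces of a collection of marked circles}

\subsection{Road map}
The universal construction \cite{BHMV} turns an evaluation of closed surfaces
into a module for each one-manifold. Khovanov and Robert \cite[Section 3]{KR}
applied it to two evaluations $\kup{\cdot}$ and $\kupo{\cdot}$ of surfaces with
defect lines. They computed $\kup{C}$ when $C$ is unmarked, when it is one circle
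with at most four marked points, and when it consists of two circles marked
$+-$. They showed that $\kupo{C}$ is free of graded rank $(q+q^{-1})^k$ when $C$
consists of $k$ balanced circles. Im and Khovanov \cite{IK} later considered
defects labelled by automorphisms of a Frobenius algebra, and left the
corresponding state spaces undetermined in general. We know of no computation of
$\kup{C}$ or $\kupo{C}$ beyond the cases in \cite{KR}. Here $C$ will be
arbitrary, with any marks and any nesting.

We keep the conventions of \cite{KR}. Let $R_\alpha=\Z[\alpha_1,\alpha_2]$, with
$\deg\alpha_i=2$, and let $R=\Z[E_1,E_2]$ be its subring of symmetric
polynomials. Put $h=\alpha_2-\alpha_1$ and $\mcD=h^2\in R$. A subscript $\omega$
means that $\omega=\sqrt{-1}$ is adjoined.

A \emph{seamed surface} carries dots and disjoint co-oriented curves, the seams.
Its degree is $2\#\{\text{dots}\}-\chi(F)$. A \emph{coloring} labels its facets
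by $1,2$ so that the two sides of each seam differ. A seam takes the color to
which its co-orientation points. Given a coloring, let $F_i$ be the union of the
closed facets of color $i$, let $d_i$ be the number of dots on $F_i$, and let
$\theta_i$ be the number of \emph{closed} seams of color $i$. For closed
$F\subset\RR^3$ the evaluations of \cite{KR} can be written
\begin{equation}\label{eq:ev}
\kup{F}=\sum_{\text{colorings}}\omega^{\chi(F_1)+\theta_2-\theta_1}
\alpha_1^{d_1}\alpha_2^{d_2}h^{-\chi(F)/2},\qquad
\kupo{F}=\omega^{-\theta_1-\theta_2}\kup{F}.
\end{equation}
By \cite[Sections 3.1, 3.2]{KR} they lie in $R$ and $R_\omega$, respectively.

Let $C$ be a collection of $k\ge1$ disjoint circles in the plane, with
co-oriented marked points. Orient $C$ according to the parity of nesting. Every
surface bounded by $C$ in $\RR^2\times[0,1]$ has an orientation inducing this
one. A marked point is a plus or a minus according to whether its co-orientation
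agrees with the orientation of $C$. The \emph{weight} of a set of circles is the
number of pluses minus the number of minuses, and the set is \emph{balanced} if
its weight is zero. The state space $\kup{C}$ is the free $R$-module on seamed
cobordisms $F$ from $\varnothing$ to $C$, modulo the kernel of the form
$(F,F')=\kup{\overline{F'}\circ F}$. The $R_\omega$-module $\kupo{C}$ is defined
likewise.

Both modules vanish if $C$ is unbalanced or some circle has an odd number of
marks, since then $C$ bounds no colorable surface. \emph{We exclude these cases
throughout}, and write $n$ for the number of pluses.

\subsection{Summary of results}
There are $2^k$ colorings $c$ of the arcs and unmarked circles of $C$ in which
the color changes at each mark. Marks are colored by the same rule as seams. Let
$a_i(c)$ be the number of pluses of color $i$. This is also the number of
minuses of color $i$. Indeed, adjacent marks of opposite signs have the same
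color and can be cancelled, and on a circle with only one sign the colors of the
marks alternate.

\emph{Matchings.} A bijection $\pi$ from pluses to minuses is \emph{admissible}
if it preserves colors for some $c$. Attach to $C\times[0,1]$, along
$C\times\{0\}$, an orientation-preserving band for each matched pair, with a
seam running through it. Cap off by disks all boundary circles other than
$C\times\{1\}$. Call the resulting abstract seamed surface $\Sigma_\pi$, and let
$g(\pi)$ be the sum of the genera of its components.

\emph{Graphs.} The dual tree $\mathsf T$ of $C$ has a vertex for each region of
the plane and an edge for each circle. Identify two edges whenever their circles
lie on the same component of $\Sigma_\pi$, respecting the bipartition of the
vertices. This gives a connected bipartite graph $\Gamma_\pi$, possibly with
multiple edges. For a set $S$ of edges of a graph, let $\odd(S)$ be the set of
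vertices of odd degree in $S$, and put
\[ \|S\|=\min\{|S'| : \odd(S')=\odd(S)\}. \]

\emph{Contents.} If $f^\kappa$ is the number of standard tableaux of shape
$\kappa$, put
\[ \Delta_a=\prod_{\kappa\vdash a}\ \prod_{(i,j)\in\kappa}
\bigl(1+(j-i)^2\bigr)^{(f^\kappa)^2/2},\qquad
\Delta_0=\Delta_1=1,\quad \Delta_2=2 .\]

\begin{thm}\label{thm:A}
For every $C$, the state space $\kup{C}$ is a free graded $R$-module of rank
$\sum_c a_1(c)!\,a_2(c)!$ and graded rank
\begin{equation}\label{eq:rank}
q^k\sum_{\pi\ \mathrm{admissible}}q^{2g(\pi)}
\sum_{S\subset E(\Gamma_\pi)}q^{-2\|S\|}.
\end{equation}
If $N$ is the sum of the degrees in a homogeneous basis, the Gram determinant is
\[ \pm\,\mcD^{N/2}\prod_c \Delta_{a_1(c)}^{a_2(c)!}\,\Delta_{a_2(c)}^{a_1(c)!}. \]
\end{thm}

\begin{exa}
One circle with $n$ pluses, $a$ of them in odd positions, gives rank
$2\,a!\,(n-a)!$. For $\varnothing$, ${+}{-}$, ${+}{+}{-}{-}$, ${+}{-}{+}{-}$ we
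recover the ranks $2,2,2,4$ of \cite{KR}, and the Gram determinant $4$ in the
last case, up to sign. For two circles ${+}{-}$ we recover the graded rank
$(q+q^{-1})^2+1+q^2$ and, up to sign, the determinant $4\mcD$. The circle
$({+}{-})^3$ has graded rank $(5+q^2)(q+q^{-1})$.

Nesting matters. Take five circles, marked ${+}{+}$, $\varnothing$,
$\varnothing$, $\varnothing$, ${-}{-}$. Placed side by side, they give
$2q(q+q^{-1})^4$. Placed concentrically in this order, they give
$4q^5+16q^3+12q$, because both graphs $\Gamma_\pi$ are then $4$-cycles.
\end{exa}

\emph{Ideals.} For a finite set $E$, write the group ring of $G=\FF_2^E$ as
$\Z[G]=\Z[\tau_e : e\in E]/(\tau_e^2-1)$. For $B\subset E$ put
$\tau_B=\prod_{e\in B}\tau_e$ and $y_B=1-\tau_B$. Each $S\subset E$ gives a
character $\varphi_S(\tau_B)=(-1)^{|S\cap B|}$. For a nonempty family $\mcQ$ of
partitions of $E$, let $I_j(\mcQ)$ be the ideal generated by all products
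$y_{B_1}\cdots y_{B_j}$ over $j$ distinct blocks of a partition in $\mcQ$. Thus
$\Z[G]=I_0\supset I_1\supset\cdots$. Put
\[ M(\mcQ)=\sum_{j=0}^{|E|} h^{|E|-j}R_\alpha\, I_j(\mcQ)\ \subset\ R_\alpha[G]. \]

Maps of graphs send vertices to vertices and edges to edges. For a connected
bipartite graph $\Gamma$, let $\mcQ(\Gamma)$ consist of the partitions of its
edge set into the nonempty fibres of a map from $\Gamma$ to a tree. Let
$\mcQ_C\subset\mcQ(\mathsf T)$ consist of the partitions all of whose blocks are
balanced. For a set $S$ of circles, let $\mu(S)$ be the largest number of blocks
$B$ with $|S\cap B|$ odd in a partition from $\mcQ_C$.

\begin{thm}\label{thm:B}
For every $C$ there is an isomorphism
$R_{\omega\alpha}\otimes_{R_\omega}\kupo{C}\cong\Z_\omega\otimes M(\mcQ_C)$,
raising degrees by $k$. Moreover:
\begin{enumerate}
\item $\kupo{C}[1/2]$ is free over $R_\omega[1/2]$, of rank $2^k$ and graded
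rank $\sum_S q^{k-2\mu(S)}$.
\item $\kupo{C}$ is free if and only if all the groups
$I_j(\mcQ_C)/I_{j+1}(\mcQ_C)$ are torsion-free. This holds whenever $C$ has at
most three unbalanced circles.
\item $\kupo{C}$ is not projective for six concentric circles of weights
$2,-2,0,0,2,-2$. It also fails to be projective for a collection of twelve
circles without nesting.
\end{enumerate}
\end{thm}

So the bound three in (2) is sharp. Freeness for nested circles rests on the
following statement.

\begin{thm}\label{thm:C}
For a finite connected bipartite graph $\Gamma$ and every $j\geq0$,
\[ I_j(\mcQ(\Gamma))=\{u\in\Z[G] : \varphi_S(u)=0
\text{ whenever }\|S\|<j\}. \]
\end{thm}

\emph{Sources of the method.} With $2$ inverted, Theorem~\ref{thm:C} is a
reformulation of the laminar form of Seymour's theorem \cite{Sey}: in a
bipartite graph, the least size of a $T$-join equals the largest number of
disjoint $T$-cuts. What we add is the statement at the prime $2$. The components
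of sublevel sets in Section~\ref{sec:cuts} come from Seb\H{o}'s structure
theorem \cite{Seb}. The relation between $T$-joins and polynomial functions on
cuts appears in \cite{GLPT}.

Lemma~\ref{lem:prod} is an analogue of the primary decomposition of products of
linear ideals by Conca and Herzog \cite{CH}, and we borrow their use of a
generic linear form. The complex in Lemma~\ref{lem:exact} is modelled on
Sidman's complex, as used by Derksen \cite{Der}. Gandini \cite{Gan} transferred
results of this kind to exterior algebras in characteristic zero; we need
characteristic two. Restrictions on how boundary circles can be joined by
embedded surfaces also underlie Russell's computation of a Bar-Natan skein
module \cite{Rus}. The proofs below do not depend on any of these results.

\section{Products of subspaces in an exterior algebra}

\subsection{Two lemmas in characteristic two}
Let $\Bbbk$ be a field of characteristic $2$ and $Z$ a finite-dimensional vector
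space. The exterior algebra $\Lambda=\Lambda(Z)$ is commutative. For
$L\subset Z$ put $\Phi_d(L)=\Lambda(L)\cdot\Lambda^{\le d}(Z)$. This is the
space of elements killed by contraction with $\Lambda^{d+1}(L^\perp)$. For a
finite family of subspaces $\bL=(L_i)_{i\in I}$ put
\[ L_J=\sum_{i\in J}L_i,\qquad \Pi(\bL)=\prod_{i\in I}(\Bbbk+L_i)\subset\Lambda. \]
The empty product is $\Bbbk$. Call a nonzero $\ell\in L_m$ \emph{generic} if
$\ell\in L_J$ implies $L_m\subset L_J$.

\begin{lem}\label{lem:prod}
We have $\Pi(\bL)=\bigcap_{J\subset I}\Phi_{|I|-|J|}(L_J)$. If $\ell\in L_m$ is
generic, then $\Pi(\bL)\cap\ell\Lambda=\ell\,\Pi(\bL\setminus m)$.
\end{lem}
\begin{proof}
Extending scalars, assume that $\Bbbk$ is infinite. Denote the intersection by
$\Pi'(\bL)$. It clearly contains $\Pi(\bL)$. If all $L_i$ vanish, both equal
$\Bbbk$. Otherwise take a generic $\ell\in L_m$ for some $m$, denote reduction
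modulo $\ell$ by a bar, and use induction on $\dim Z$.

Suppose that $\ell u\in\Pi'(\bL)$, and let $J\subset I\setminus m$. We claim
that $\bar u\in\Phi_{|I|-1-|J|}(\bar L_J)$. Use a basis of $Z$ containing $\ell$
and a basis of $L_J$. If $\ell\notin L_J$, the claim follows from
$\ell u\in\Phi_{|I|-|J|}(L_J)$. If $\ell\in L_J$, then $L_J=L_{J\cup m}$, and it
follows from $\ell u\in\Phi_{|I|-1-|J|}(L_{J\cup m})$. By induction
$\bar u\in\Pi(\bar\bL\setminus m)$. Therefore
\[ \Pi'(\bL)\cap\ell\Lambda=\ell\,\Pi(\bL\setminus m)\subset\Pi(\bL). \]
Finally, $\Pi'(\bL)$ maps into $\Pi'(\bar\bL)=\Pi(\bar\bL)$, and $\Pi(\bL)$ maps
onto this space. Hence $\Pi'(\bL)=\Pi(\bL)$.
\end{proof}

Now let $I=[m]=\{1,\dots,m\}$. Give $\Lambda[e_1,\dots,e_m]/(e_i^2)$ the
$\Lambda$-linear derivation $\partial$ with $\partial e_i=1$, and write
$e_J=\prod_{i\in J}e_i$. For $d\geq0$ consider the subcomplex $\mcK^d$ with terms
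\[ \mcK^d_p=\bigoplus_{|J|=p}C^d_J\,e_J\quad(0\le p\le d),\qquad
C_J^d=(\Bbbk+Z)^{d-|J|}\prod_{i\in J}(\Bbbk+L_i). \]

\begin{lem}\label{lem:exact}
If $m\ge1$ and $L_1+\dots+L_m=Z$, then $H_p(\mcK^d)=0$ for $p<d$.
\end{lem}
\begin{proof}
Again assume that $\Bbbk$ is infinite and use induction on $\dim Z$. For $Z=0$
we have a truncation of the augmented chain complex of a simplex. Otherwise
choose $\ell\ne0$ outside all the proper subspaces $L_J$. Applying
Lemma~\ref{lem:prod} to the factors of $C^d_J$ gives
\begin{equation}\label{eq:div}
C_J^d\cap\ell\Lambda=\ell\,C_J^{d-1}\qquad\text{for all $d>|J|$.}
\end{equation}
Let $z\in\mcK^d_p$ be a cycle, $p<d$. By induction it is a boundary modulo
$\ell$. After subtracting a boundary, \eqref{eq:div} lets us write $z=\ell u_0$
with $u_0\in\mcK_p^{d-1}$. Then $\ell\,\partial u_0=0$, so $\partial u_0$ is
divisible by $\ell$. Repeated use of \eqref{eq:div} gives
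\[ u_s\in\mcK^{d-1-s}_{p-s},\qquad \partial u_s=\ell u_{s+1}\quad(0\le s\le p),
\qquad u_{p+1}=0. \]
Write $\ell=\sum\ell_i$ with $\ell_i\in L_i$, and put
$\eta_s=\sum_{|J|=s}\prod_{i\in J}\ell_ie_i$. Since $\ell_i^2=0$, we have
$\partial\eta_{s+1}=\ell\eta_s$. The element $\sum_s\eta_{s+1}u_s$ belongs to
$\mcK^d_{p+1}$, and its boundary is
\[ \sum_s\ell\eta_su_s+\sum_s\ell\eta_{s+1}u_{s+1}=\ell u_0=z.\qedhere \]
\end{proof}

\subsection{Sums of subsets modulo two}
Let $\bb=(b_1,\dots,b_m)$ be a list of nonempty subsets of a finite set $Y$.
Identify subsets of $Y$ with vectors in $\FF_2^Y$, and a point with the
corresponding singleton. Put
\[ \mcS(\bb)=\{v_1+\dots+v_m : v_i\in b_i\},\qquad
\mcI(\bb)=\bigcap_{i=1}^m\mcS(\bb\setminus i). \]
For $J\subset[m]$, the \emph{$J$-components} are the blocks of the finest
partition of $Y$ in which each $b_i$, $i\in J$, lies inside a block. Put
\[ x_K=\sum_{v\in K}x_v,\qquad
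\Lambda_Y=\FF_2[x_v : v\in Y]/(x_v^2,\ x_Y). \]
Let $\mathfrak a(\bb)\subset\Lambda_Y$ be the ideal generated by the products
$x_{K_1}\cdots x_{K_{m-|J|}}$, where $J\subsetneq[m]$ and the $K_s$ are distinct
$J$-components.

\begin{prop}\label{prop:hyper}
If $m\ge1$ and $Y$ is a single $[m]$-component, then
$\dim\Lambda_Y/\mathfrak a(\bb)=|\mcI(\bb)|$.
\end{prop}
\begin{proof}
Let $Z\subset\FF_2^Y$ be the space of even subsets of $Y$, and $L_i$ the space
of even subsets of $b_i$. Then $\sum L_i=Z$ and $\Lambda_Y=\Lambda(Z^*)$, and
$L_J^\perp$ is spanned by the $x_K$ over all $J$-components $K$. By
Lemma~\ref{lem:prod},
\begin{equation}\label{eq:top}
(\Lambda_Y/\mathfrak a(\bb))^*=\bigcap_{J\subsetneq[m]}\Phi_{m-1-|J|}(L_J)
=\bigcap_i\Pi(\bL\setminus i)=H_{m-1}(\mcK^{m-1}).
\end{equation}
We will lift this complex to $\Z$.

For $S\subset Y$, regard $\varphi_S(U)=(-1)^{|S\cap U|}$ as a function on
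$\FF_2^Y$. Let $P(\bb)$ be the lattice of integer-valued functions in the
rational span of the $\varphi_S$, $S\in\mcS(\bb)$. It is a direct summand of the
lattice of all integer-valued functions, so $\bar P(\bb)=P(\bb)/2$ is a space of
$\FF_2$-valued functions. Filter such functions by polynomial degree. The
associated graded algebra is $\Lambda(\FF_2^Y)$. We claim that, for any list
$\bb$, connected or not,
\begin{equation}\label{eq:gr}
\gr\bar P(\bb)=\Pi(\bL).
\end{equation}
For $v,v'\in b_i$, the functions $\varphi_v$ and $(\varphi_v-\varphi_{v'})/2$
reduce modulo $2$ to the constant $1$ and to the linear form $v+v'$. Taking
products over $i$ proves the inclusion $\supset$.

For the other inclusion, let $t_K$ be translation by $K$. It multiplies
$\varphi_S$ by $(-1)^{|S\cap K|}$. For a $J$-component $K$, let $n_K$ count the
$i\in J$ with $b_i\subset K$. If $S\in\mcS(\bb)$, then
$|S\cap K|\not\equiv n_K\pmod 2$ for at most $m-|J|$ components $K$. So $P(\bb)$
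is killed by any product of the operators $1-(-1)^{n_K}t_K$ over $m-|J|+1$
distinct components. It is also killed by $1-(-1)^mt_Y$. Modulo $2$, the
operator $1+t_K$ lowers degree and induces contraction with $x_K$ on the
associated graded algebra. Hence $\gr\bar P(\bb)$ lies in $\Lambda(Z)$ and in
every $\Phi_{m-|J|}(L_J)$. Now \eqref{eq:gr} follows from Lemma~\ref{lem:prod}.

For $J\subsetneq[m]$, let $\bb_J$ consist of the $b_i$, $i\in J$, and $m-1-|J|$
copies of $Y$. The inclusions $P(\bb_J)\subset P(\bb_{J\setminus i})$, with the
simplicial signs, make $\bigoplus_JP(\bb_J)$ a complex of free abelian groups.
By \eqref{eq:gr}, its reduction modulo $2$ is filtered with associated graded
complex $\mcK^{m-1}$. By Lemma~\ref{lem:exact} this reduction is exact below
degree $m-1$. Hence so is the complex tensored with $\mathbb Q$. Comparing Euler
characteristics, the top rational homology has the same dimension as
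\eqref{eq:top}. That homology is
$\bigcap_i\mathbb Q\,P(\bb\setminus i)$, which has the basis $\varphi_S$,
$S\in\mcI(\bb)$.
\end{proof}

\section{Cuts in a bipartite graph}\label{sec:cuts}

Let $\Gamma=(V,E)$ be connected and bipartite, and fix a vertex $r$. Write
$\delta(U)$ for the set of edges with exactly one end in $U\subset V$. For an
even set $T\subset V$, let $\|T\|$ be the least size of a \emph{$T$-join}, that
is, of an edge set $S$ with $\odd(S)=T$. Let $N_j$ be the number of even $T$
with $\|T\|=j$. Then $\sum_jN_j=2^{|V|-1}=\dim\Lambda_V$.

\subsection{Height functions and straightening}
A \emph{height function} is a map $\lambda\colon V\to\Z$ with $\lambda(r)=0$
that changes by exactly one along each edge. There are finitely many, and we
order them pointwise.

A \emph{cell} of level $t\le\max\lambda$ is a component $D$ of the subgraph
induced on $\{\lambda\le t\}$. Its top $D^\circ=D\cap\lambda^{-1}(t)$ is
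nonempty and spans no edge, and the tops partition $V$. The components
$D_1,\dots,D_m$ of $D\setminus D^\circ$ are cells, the \emph{children} of $D$.
In this way the cells form a tree. Sending the vertices of $D^\circ$ to $D$ maps
$\Gamma$ to this tree, and the fibres over the edges are the cuts $\delta(D)$,
$D\ne V$. In particular, these cuts partition $E$.

Let $\mathcal C(\lambda)$ be the set of cells not containing $r$, and put
\[ d(\lambda)=|\mathcal C(\lambda)|,\qquad
\beta_\lambda=\prod_{D\in\mathcal C(\lambda)}x_D\ \in\Lambda_V. \]

Call $U\subset V\setminus r$ \emph{low} if every edge of $\delta(U)$ has its
lower end in $U$. If $X$ is low and nonempty, then
$\lambda^X=\lambda+2\cdot1_X$ is a height function greater than $\lambda$. It
exchanges the upper and lower ends of exactly the edges in $\delta(X)$.

A \emph{$j$-packing} for $\lambda$ is a list $U_1,\dots,U_j$ of low sets with
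pairwise disjoint cuts. Its \emph{product} is $x_{U_1}\cdots x_{U_j}$. Let
$\bar I_j\subset\Lambda_V$ be the ideal generated by the products of
$j$-packings for all height functions. Let $\bar I_j^{>\lambda}$ be generated by
those for height functions greater than $\lambda$. We have
$\Lambda_V=\bar I_0\supset\bar I_1\supset\cdots$, and $\bar I_j=0$ for large $j$.

\begin{lem}\label{lem:straight}
Modulo $\bar I_j^{>\lambda}$, the product of a $j$-packing for $\lambda$ is
either $0$ or $\beta_\lambda$. The second case occurs only if $d(\lambda)=j$.
\end{lem}
\begin{proof}
We make the cells of $\mathcal C(\lambda)$ members of the packing one at a time,
in order of increasing level, without changing the product modulo
$\bar I_j^{>\lambda}$. Let $D$ be the next cell. Call a member \emph{free} if it
is not one of the cells already treated.

Every edge inside $D$ lies in the cut of a treated cell. Since $D$ is connected,
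a free member therefore contains $D$ or is disjoint from it. Since members are
low, $\delta(D)$ can meet the cut of a member only if that member is free and
contains $D$. If there is no such member, the list is a packing for $\lambda^D$,
and its product lies in $\bar I_j^{>\lambda}$.

Suppose that two free members $U,U'$ contain $D$. We have
\[ x_Ux_{U'}=x_{U\cap U'}\,x_{U\cup U'}+x_{U\setminus U'}\,x_{U'\setminus U}. \]
As $\delta(U)$ and $\delta(U')$ are disjoint, no edge joins $U\cap U'$ to the
complement of $U\cup U'$, and none joins $U\setminus U'$ to $U'\setminus U$. So
each pair of sets on the right has disjoint cuts, with union
$\delta(U)\cup\delta(U')$. The first pair gives a packing for $\lambda$, and the
second gives a packing for $\lambda^{U\cap U'}$. We may therefore replace $U,U'$
by $U\cap U',U\cup U'$.

Doing this successively, we obtain one free member $U\supset D$ contained in all
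the other free members that contain $D$. If an edge of $\delta(D)$ left one of
these others, it would also leave $U$, which is impossible. So $\delta(D)$ is
disjoint from the cuts of all members except $U$. Write
$x_U=x_D+x_{U\setminus D}$. Replacing $U$ by $U\setminus D$ gives a packing for
$\lambda^D$. We may therefore replace $U$ by $D$.

Suppose finally that all of $\mathcal C(\lambda)$ has been treated and that a
nonempty free member $U$ remains. Choose an edge of $\delta(U)$ whose lower end
$v$ has the least possible height, and let $v\in D^\circ$. No edge inside $D$
belongs to $\delta(U)$, so $D\subset U$ and $D\in\mathcal C(\lambda)$. The
chosen edge lies in both $\delta(D)$ and $\delta(U)$, a contradiction. So any
remaining free member is empty, in which case the product is zero.
\end{proof}

By downward induction on $\lambda$, the ideal $\bar I_j$ is generated by the
$\beta_\lambda$ with $d(\lambda)=j$, and $\bar I_j^{>\lambda}$ by those with a
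height function greater than $\lambda$.

\subsection{Relations and counting}
For a cell $D$ with children $D_1,\dots,D_m$, let $b_i\subset D^\circ$ be the
set of vertices adjacent to $D_i$. If $m\geq1$, this list $\bb$ satisfies the
hypothesis of Proposition~\ref{prop:hyper} with $Y=D^\circ$. Put
$\mathfrak a_D=\mathfrak a(\bb)$ and $\mcI_D=\mcI(\bb)$. If $m=0$, then $D$ is
one vertex; put $\mathfrak a_D=0$ and $\mcI_D=\{D\}$. In both cases
\begin{equation}\label{eq:local}
\dim\Lambda_{D^\circ}/\mathfrak a_D=|\mcI_D|.
\end{equation}

\begin{lem}\label{lem:rel}
Let $j=d(\lambda)$. The cyclic module generated by $\beta_\lambda$ in
$\Lambda_V/(\bar I_{j+1}+\bar I_j^{>\lambda})$ is a quotient of
$\bigotimes_D\Lambda_{D^\circ}/\mathfrak a_D$, where $D$ runs over all cells.
\end{lem}
\begin{proof}
First, every $x_D$ kills the class of $\beta_\lambda$. This is clear if
$r\notin D$ or $D=V$. Otherwise $x_D=x_{V\setminus D}$, and adding
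$V\setminus D$ to $\mathcal C(\lambda)$ gives a $(j+1)$-packing for
$\lambda-2\cdot1_{V\setminus D}$. Hence each $x_{D^\circ}=x_D+\sum_i x_{D_i}$
kills the class as well.

Fix $D$ and $J\subsetneq[m]$. Put $l=m-|J|$ and $X=\bigcup_{i\notin J}D_i$. For
a $J$-component $K$, let $\hat K$ be the union of $K$ and those $D_i$ with
$i\in J$ and $b_i\subset K$. The sets $\hat K$ partition $D\setminus X$, and no
edge joins two of them. Their cuts are thus disjoint subsets of
$\delta(D)\cup\delta(X)$. For the function $\lambda+2\cdot1_X$, every edge of
$\delta(\hat K)$ has its lower end in $\hat K$.

Choose a $J$-component $K_0$, with $r\in\hat K_0$ if $r\in D\setminus X$. By the
first paragraph we may replace $x_K$ by $x_{\hat K}$ and eliminate $x_{K_0}$. So
it suffices to show that
\[ u=\beta_\lambda\,x_{\hat K_1}\cdots x_{\hat K_l}
\in\bar I_{j+1}+\bar I_j^{>\lambda} \]
for distinct components $K_1,\dots,K_l$ different from $K_0$. Start with the
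list $\mathcal C(\lambda)$, delete those $D_i$, $i\notin J$, that occur in it,
and add $\hat K_1,\dots,\hat K_l$. There are three cases.

If $r\in D\setminus X$, the result is a $j$-packing for $\lambda^X$ whose
product divides $u$.

If $r\in X$, only $l-1$ members were deleted. The result is a $(j+1)$-packing
for $\lambda+2\cdot1_X-2$ whose product divides $u$.

If $r\notin D$, also replace the member $D$ by
$D\setminus(X\cup\hat K_1\cup\dots\cup\hat K_l)$. This gives a $j$-packing for
$\lambda^X$. Multiplying its product by $\prod_{i\notin J}x_{D_i}$ gives $u$,
because the square of every linear form is zero.
\end{proof}

\begin{lem}\label{lem:count}
We have $\sum_{d(\lambda)=j}\prod_D|\mcI_D|\le N_j$.
\end{lem}
\begin{proof}
Fix $\lambda$, and let $T'\subset V$ satisfy $T'\cap D^\circ\in\mcI_D$ for every
cell $D$. We claim that for every cell $D$ and $v\in D$ there is a
$((T'\cap D)+v)$-join inside $D$ whose size is the number of cells contained in
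$D$ and not containing $v$.

Use induction on the level. The claim is trivial if $D$ has no children.
Otherwise choose $i$ with $v\in D_i$ or $v\in b_i$. Write
$T'\cap D^\circ=\sum_{l\ne i}w_l$ with $w_l\in b_l$. For each $l\ne i$ take an
edge from $w_l$ to a vertex $v_l\in D_l^\circ$, together with the join for
$(D_l,v_l)$. If $v\in D_i$, add the join for $(D_i,v)$. If $v\in b_i$, add an
edge from $v$ to a vertex $v_i\in D_i^\circ$ and the join for $(D_i,v_i)$. This
proves the claim.

In particular, $|T'\cap D|$ is odd for every $D$. Any $(T'+v)$-join must then
meet each of the disjoint cuts $\delta(D)$ with $v\notin D$. Hence $\|T'+v\|$
equals the number of cells not containing $v$. Exactly
$\max\lambda-\lambda(v)+1$ cells contain $v$, so
\[ \|T'+v\|=d(\lambda)+\lambda(v). \]
Thus $T=T'+r$ has $\|T\|=d(\lambda)$, and $T$ determines $\lambda$ as well as
all the sets $T'\cap D^\circ$.
\end{proof}

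\begin{proof}[Proof of Theorem~\ref{thm:C}]
Filter $\bar I_j/\bar I_{j+1}$ by adding the generators $\beta_\lambda$ one at a
time, greater height functions first. Lemmas~\ref{lem:straight}--\ref{lem:count}
and \eqref{eq:local} give $\dim\bar I_j/\bar I_{j+1}\le N_j$. Both sides add up
to $2^{|V|-1}$, so equality holds. Therefore
$\dim\bar I_j=N_{\ge j}:=\sum_{i\ge j}N_i$.

Let $H\subset G$ be the group of cuts. Every block of a partition in
$\mcQ(\Gamma)$ is a cut. So the generators of $I_j(\mcQ(\Gamma))$ lie in
$\Z[H]$, where they generate an ideal $I$. The restriction of $\varphi_S$ to $H$
depends only on $T=\odd(S)$, and this identifies the characters of $H$ with the
even sets $T$. Let $I'\subset\Z[H]$ be the common kernel of the characters with
$\|T\|<j$. It is a direct summand of rank $N_{\ge j}$. If $\varphi_S$ is nonzero
on $y_{B_1}\cdots y_{B_j}$, then $S$ meets each of the disjoint sets $B_i$, so
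$|S|\ge j$. Hence $I\subset I'$.

For the filtration by powers of the augmentation ideal, $\gr\FF_2[H]=\Lambda_V$,
and $y_{\delta(U)}$ has symbol $x_U$. If $d(\lambda)=j$, then $I$ contains
$\prod_{D\in\mathcal C(\lambda)}y_{\delta(D)}$, with symbol $\beta_\lambda$. So
the image of $I$ in $\FF_2[H]$ has dimension at least $\dim\bar I_j=N_{\ge j}$.
It follows that $I$ has finite odd index in $I'$. But each $y_B/2$ is an
idempotent, so $I[1/2]$ is a direct summand of $\Z[1/2][H]$. Hence $I=I'$.

Since $\Z[G]$ is free over $\Z[H]$, the ideal $I\,\Z[G]$ is a direct summand of
rank $[G:H]N_{\ge j}$. The right-hand side of the theorem contains it and has
the same rank, so the two are equal.
\end{proof}

\section{Computing the state spaces}

\subsection{Embedded surfaces and the modules \texorpdfstring{$M(\mcQ)$}{M(Q)}}
The components of a surface bounded by $C$ define a partition of the circles of
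$C$. A closed component only multiplies all pairings by a scalar, so we assume
from now on that there are none.

\begin{lem}\label{lem:embed}
An abstract oriented seamed surface with oriented boundary $C$ is realized by a
cobordism from $\varnothing$ to $C$ if and only if its partition belongs to
$\mcQ(\mathsf T)$.
\end{lem}
\begin{proof}
The dual graph of a properly embedded surface in the simply connected space
$\RR^2\times[0,1]$ is a tree. Inclusion of regions maps $\mathsf T$ to this
tree, and the fibres are the blocks of the partition.

Conversely, take a map from $\mathsf T$ to a tree. We factor it into folds, as
in \cite{Sta}. If it is not injective, two edges with a common vertex have the
same image. The corresponding circles bound a common region. Join them by a band
in that region. The dual tree of the new collection is obtained by folding the
two edges together, and the map factors through it. Repeat until the map is
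injective, and then cap off all circles by disks. The trace of this process is
an embedded surface with planar components and the required partition. Add small
handles to obtain the required genera. By the classification of surfaces, the
result is homeomorphic to the given surface relative to $C$, and we transport
the seams and dots.
\end{proof}

In both theories a surface will give, up to a unit, an element of the form
\begin{equation}\label{eq:shape}
\prod_{B\in Q}h^{|B|-1+g_B}\bigl(p_B-(-1)^{g_B}\bar p_B\,\tau_B\bigr)\cdot\tau,
\qquad Q\in\mcQ,\quad \tau\in G,\quad g_B\ge0 .
\end{equation}
Here $p_B$ is a monomial in $\alpha_1,\alpha_2$, and the bar exchanges the two
variables.

\begin{lem}\label{lem:span}
All the elements \eqref{eq:shape} lie in $M(\mcQ)$. For each $Q$ and $\tau$,
choose an index $i(B)\in\{1,2\}$ for every block. Then $M(\mcQ)$ is spanned over
$R_\alpha$ by the elements with $g_B=0$ and $p_B\in\{1,\alpha_{i(B)}\}$ for all
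$B$.
\end{lem}
\begin{proof}
Since $p_B\equiv\bar p_B\pmod h$, the factor for $B$ lies in the ideal
$h^{|B|-1}(y_B,h)$. The sum over $Q\in\mcQ$ of the products of these ideals is
$M(\mcQ)$. For the second statement, use
$\alpha_i-\alpha_{3-i}\tau_B=\alpha_iy_B\pm h\tau_B$ and let $\tau$ vary.
\end{proof}

\begin{lem}\label{lem:free}
Let $\Bbbk$ be $\Z$, $\Z_\omega$ or $\Z_\omega[1/2]$.
\begin{enumerate}
\item The module $\Bbbk\otimes M(\mcQ)$ is free over $\Bbbk[\alpha_1,\alpha_2]$
if and only if all $\Bbbk\otimes I_j/I_{j+1}$ are torsion-free. In that case,
lifts $u\in\Bbbk\otimes I_j$ of bases of these quotients give a basis
$\{h^{|E|-j}u\}$.
\item A graded $\Bbbk[E_1,E_2]$-module is free of finite rank if and only if its
extension to $\Bbbk[\alpha_1,\alpha_2]$ is.
\end{enumerate}
\end{lem}
\begin{proof}
Put $I_j=I_0$ for $j<0$. Then
$M(\mcQ)=\Z[\alpha_1]\otimes\bigoplus_{s\ge0}h^sI_{|E|-s}$, and its quotient by
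$(\alpha_1,\alpha_2)$ is $\bigoplus_jI_j/I_{j+1}$. This gives necessity in (1).
If the quotients are torsion-free, the lifts $u$ form a basis of $\Bbbk[G]$
adapted to the filtration, which gives the rest of (1).

For (2), note that $R_\alpha=R\oplus R\alpha_1$. So a module is a direct summand
of its extension, and it is finitely generated projective if the extension is
free of finite rank. As $\Bbbk$ is a principal ideal domain, finitely generated
graded projective modules are free, by the graded Nakayama lemma.
\end{proof}

A state space is the image of the Gram map from a free module to a product of
copies of the ground ring. It therefore commutes with the finite free extension
$R\subset R_\alpha$. Let $\mathbb K$ be the field of fractions of
$R_{\omega\alpha}$. Suppose that $F\mapsto v(F)$ expresses the pairing through a
nondegenerate form on a $\mathbb K$-vector space spanned by the $v(F)$. Then the
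extended state space is isomorphic to the span of the $v(F)$ over $R_\alpha$, or
over $R_{\omega\alpha}$ for the second theory. We now construct such maps $v$.

\subsection{State spaces for \texorpdfstring{$\kup{\cdot}$}{the first evaluation}}
Let $\mathcal V$ be the $\mathbb K$-vector space with basis $[\pi,c]$, where $c$
is a coloring of $C$ and $\pi$ is a matching that preserves its colors. The seam
arcs of a surface $F$ bounded by $C$ define a matching $\pi_F$. Put
\[ W(F,c)=\omega^{\chi(F_1)+\theta_2-\theta_1}\alpha_1^{d_1}\alpha_2^{d_2}
h^{(k-\chi(F))/2},\qquad v(F)=\sum_cW(F,c)\,[\pi_F,c|_C], \]
where $c$ runs over the colorings of $F$.

When two colored surfaces are glued, their parts of color $1$ meet in $n$ arcs
and some circles. So \eqref{eq:ev} gives $(F,F')=(v(F),v(F'))$ for the form
\[ ([\pi,c],[\pi',c'])=\delta_{c,c'}\,\omega^{-n}h^{-k}(-\omega)^{l_1}\omega^{l_2}. \]
Here $l_i$ is the number of cycles of $\pi^{-1}\pi'$ on the pluses of color $i$.
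Up to a scalar, the block for $c$ is
$P_{a_1(c)}(-\omega)\otimes P_{a_2(c)}(\omega)$, where
$P_a(x)=(x^{\#\mathrm{cycles}(\sigma^{-1}\sigma')})_{\sigma,\sigma'\in S_a}$.

By a theorem of Jucys \cite{Juc}, the central element
$\sum_\sigma x^{\#\mathrm{cycles}(\sigma)}\sigma$ acts on the irreducible
representation of $S_a$ labelled by $\kappa$ as the scalar
$\prod_{(i,j)\in\kappa}(x+j-i)$. Hence
\begin{equation}\label{eq:det}
|\det P_a(\pm\omega)|=\Delta_a\ne0,
\end{equation}
and the form on $\mathcal V$ is nondegenerate.

Fix an admissible $\pi$. The edges of $\Gamma_\pi$ are the components of
$\Sigma_\pi$. The colorings of $C$ preserved by $\pi$ correspond to the
colorings of $\Sigma_\pi$. Rescale the basis vectors to
$w_c=W(\Sigma_\pi,c)[\pi,c]$. For a component $e$ put $\tau_ew_c=-w_{c'}$, where
$c'$ is obtained from $c$ by exchanging the colors on $e$. This identifies the
span of the $w_c$ with $\mathbb K[G]$, for $G=\FF_2^{E(\Gamma_\pi)}$.

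\begin{prop}\label{prop:pi}
Under this identification, the $R_\alpha$-span of the vectors $v(F)$ with
$\pi_F=\pi$ is $M(\mcQ(\Gamma_\pi))$.
\end{prop}
\begin{proof}
A regular neighborhood of $C$ and the seam arcs in $F$ is $\Sigma_\pi$ with its
capping disks removed. So the components of $F$ define a partition $Q$ of
$E(\Gamma_\pi)$. Maps of trees respect the bipartitions, up to exchanging the
two classes. By Lemma~\ref{lem:embed}, the partitions which occur are therefore
exactly those in $\mcQ(\Gamma_\pi)$.

If $F$ is not colorable, then $v(F)=0$. Otherwise fix a coloring $c$. All the
others are obtained by exchanging the colors on some components. Let $F^B$ be
the component for a block $B$, and let $\Sigma^B$ be the corresponding part of
$\Sigma_\pi$. The genus of $F^B$ exceeds the total genus of $\Sigma^B$ by some
$g_B\ge0$, and
\[ \nu:=\tfrac12\bigl(\chi(\Sigma^B)-\chi(F^B)\bigr)=|B|-1+g_B. \]
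The component $F^B$ contributes to $W(F,c)/W(\Sigma_\pi,c)$ the factor
$\varepsilon(c)\,p_Bh^\nu$. Here $p_B$ records its dots, and
\[ \varepsilon(c)=\omega^{\chi(F_1^B)-\chi(\Sigma_1^B)+\theta_2-\theta_1}, \]
with $\theta_i$ counted on $F^B$. The orientable surface $F_1^B$ has
$\theta_1+\theta_2$ more boundary circles than $\Sigma_1^B$. So the exponent is
even and $\varepsilon(c)=\pm1$.

Let $\bar c$ be $c$ with the colors exchanged on $F^B$. Adding the two exponents
gives $\varepsilon(c)\varepsilon(\bar c)=\omega^{-2\nu}=(-1)^\nu$. Also
$w_{\bar c}=(-1)^{|B|}\tau_Bw_c$. Hence $v(F)$ is, up to sign, of the form
\eqref{eq:shape}, with $\tau$ determined by $w_c$.

Conversely, take $Q\in\mcQ(\Gamma_\pi)$ and a coloring $c$ of $\Sigma_\pi$. For
each block, form a connected sum of its components along disks in facets,
putting a closed seam on a neck whenever the colors at its ends differ. This
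surface has all $g_B=0$, and it can be embedded by Lemma~\ref{lem:embed}. Put
zero or one dot on each component and apply Lemma~\ref{lem:span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:pi} the vectors $v(F)$ span $\mathcal V$, and
\[ R_\alpha\otimes_R\kup{C}\ \cong\bigoplus_{\pi\ \mathrm{admissible}}
M(\mcQ(\Gamma_\pi)). \]
By Theorem~\ref{thm:C}, each $I_j/I_{j+1}$ is torsion-free, of rank
$\#\{S:\|S\|=j\}$. By Lemma~\ref{lem:free}, $\kup{C}$ is free. Its rank is
$\dim\mathcal V=\sum_ca_1(c)!\,a_2(c)!$.

The coefficients of $v(F)$ in the basis $w_c$ have degree
$\deg F+\chi(\Sigma_\pi)$, and $\chi(\Sigma_\pi)=2|E(\Gamma_\pi)|-2g(\pi)-k$. So
a basis vector coming from $I_j/I_{j+1}$ has degree $k+2g(\pi)-2j$ in the state
space. This proves \eqref{eq:rank}.

The vectors $u$ of Lemma~\ref{lem:free} form a $\Z$-basis of $\Z[G]$, and each
$W(\Sigma_\pi,c)$ is a power of $\omega$ times a power of $h$. By
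\eqref{eq:det}, the Gram determinant is thus a power of $h$ times an element of
$\Z_\omega$ of absolute value
$\prod_c\Delta_{a_1(c)}^{a_2(c)!}\Delta_{a_2(c)}^{a_1(c)!}$. It belongs to $R$
and has degree $2N$, which gives the stated formula.
\end{proof}

\emph{Remark:} If no circle of $C$ lies inside another, every $\Gamma_\pi$ is a
star and every $\Sigma_\pi$ can be embedded. Then $M(\mcQ(\Gamma_\pi))$ is the
product of the ideals $(y_e,h)$. So the surfaces $\Sigma_\pi$, with at most one
dot on a chosen facet of each component, form a basis of $\kup{C}$. For nested
circles our proof does not single out a basis consisting of surfaces.

\subsection{State spaces for \texorpdfstring{$\kupo{\cdot}$}{the second evaluation}}
Here a closed seam of color $1$ contributes $-1$, and one of color $2$
contributes $1$. The dependence on the matching then reduces to a sign, which we
record in a Clifford algebra over $\Z_\omega$. Take anticommuting generators
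$\gamma_p$ with $\gamma_p^2=1$, one for each marked point. Let $\mcL_c$ be the
rank one module spanned by the product of the $\gamma_p$ over the marks of color
$1$. Let $\mcL$ be the external direct sum of the $\mcL_c$ over all colorings of
$C$. Put
\begin{gather*}
\Omega(F,c)=\omega^{\chi(F_1)}(-1)^{\theta_1}\prod\gamma_p\gamma_{\pi_F(p)}
\ \in\mcL_{c|_C},\\
v(F)=\sum_c\alpha_1^{d_1}\alpha_2^{d_2}h^{(k-\chi(F))/2}\,\Omega(F,c),
\end{gather*}
where the product is over the pluses $p$ of color $1$. For two matchings
preserving the same coloring, these products differ by the sign
$(-1)^{a_1(c)-l_1}$. So \eqref{eq:ev} expresses the pairing through a diagonal
form on $\mathbb K\otimes\mcL$ with nonzero entries.

For a circle $i$ we define an operator $\tau_i$, sending $\mcL_c$ to the summand
with the colors on $i$ exchanged. If $i$ is unmarked, it is multiplication by
$\omega$ when $i$ has color $1$, and by $\omega^{-1}$ when $i$ has color $2$. If
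$i$ has $2n_i>0$ marks, it is left multiplication by
\[ \omega^{-1-n_i}\prod\gamma_{\mathrm{end}}\gamma_{\mathrm{start}}, \]
the product being over the oriented arcs of color $1$ on that circle.

The $\tau_i$ commute, since they are given by even elements in disjoint sets of
generators. They are also involutions. To see this for a marked circle, number
its marks cyclically and put $\gamma=\gamma_1\cdots\gamma_{2n_i}$. The products
over arcs for the two colorings are $\gamma$ and $-\gamma$ in some order, and
$-\gamma^2=-(-1)^{n_i}=\omega^{2+2n_i}$. Thus $\mcL$ is free of rank one over
$\Z_\omega[G]$, where now $G=\FF_2^{E(\mathsf T)}$.

\begin{lem}\label{lem:flip}
Let a component of $F$ have genus $g$, and let $B$ be its set of boundary
circles. If $\bar c$ is obtained from $c$ by exchanging the colors on this
component, then $\Omega(F,\bar c)=-(-1)^g\tau_B\,\Omega(F,c)$.
\end{lem}
\begin{proof}
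The other components contribute even factors in other generators, so we may
assume that $F$ is connected. The arcs of color $1$ on $C$ start at the pluses
of color $1$ and the minuses of color $2$, and they end at the other marks. So
each seam arc joins an end to a start. The Clifford monomial for $\bar c$ is
obtained from that for $c$ by left multiplication by
$\prod\gamma_{\mathrm{end}}\gamma_{\mathrm{start}}$, taken over all seam arcs.

Let $s$ be the number of boundary circles of $F_1$ that contain seam arcs. The
seam arcs and the arcs of color $1$ give two bijections from ends to starts.
They differ by a permutation of $n$ letters with $s$ cycles. So replacing the
product over seam arcs by the product over arcs of color $1$ costs the sign
$(-1)^{n-s}$.

Let $u$ be the number of unmarked circles of color $1$ in $C$. We have
$\chi(F_1)+\chi(F_2)=\chi(F)+n$, and $\chi(F_1)\equiv\theta_1+\theta_2+s+u$
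modulo $2$. Hence the scalar factor in $\Omega$ is multiplied by
\[ \omega^{\chi(F_2)-\chi(F_1)}(-1)^{\theta_1+\theta_2}
=\omega^{\chi(F)+n}(-1)^{s+u}. \]
Together these give $\omega^{\chi(F)-n}(-1)^u$ times the product over arcs of
color $1$. Since $\omega^{\chi(F)}=-(-1)^g\omega^{-|B|}$, this operator is
$-(-1)^g\tau_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, except (3)]
The boundary of each component of $F$ is balanced. By Lemmas~\ref{lem:embed} and
\ref{lem:flip}, every nonzero $v(F)$ is a unit of $\Z_\omega$ times an element
\eqref{eq:shape}, with $\mcQ=\mcQ_C$ and $g_B$ the genus of the component.

Conversely, any coloring of a balanced set of circles extends to a connected
planar seamed surface. Take a connected planar surface with this boundary. If a
boundary circle has adjacent marks of opposite signs, join them by a seam close
to the boundary. If there is no such pair but marks remain, some circle carries
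only pluses and another only minuses, each with marks of both colors. Join a
plus and a minus of the same color by a seam. In either case, cut along the seam
and discard the disk cut off, if any. What remains is connected and planar, with
a colored balanced boundary having fewer marks. When no marks remain, surround
the boundary circles of color $1$ by closed seams and give the rest color $2$.

By Lemmas~\ref{lem:embed} and \ref{lem:span}, the $R_{\omega\alpha}$-span of the
$v(F)$ is $\Z_\omega\otimes M(\mcQ_C)$. It spans $\mathbb K\otimes\mcL$, and the
coefficients of $v(F)$ have degree $\deg F+k$. This gives the isomorphism. The
criterion in (2) follows from Lemma~\ref{lem:free}.

The characters identify $\Z[1/2][G]$ with a product of copies of $\Z[1/2]$
indexed by the sets $S$. The ideal $I_j[1/2]$ is the product of the factors with
$\mu(S)\ge j$. So (1) also follows from Lemma~\ref{lem:free}.

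If there are at most three unbalanced circles, a partition has balanced blocks
exactly when all of these circles lie in one block. Identify their edges in
$\mathsf T$, respecting the bipartition, to get a graph $\Gamma$. Then
$I_j(\mcQ_C)$ is induced from $I_j(\mcQ(\Gamma))$ along the inclusion of groups
$\FF_2^{E(\Gamma)}\subset G$. By Theorem~\ref{thm:C} it is a direct summand of
$\Z[G]$, so all the successive quotients are torsion-free.
\end{proof}

\subsection{Two state spaces that are not projective}
By Theorem~\ref{thm:B}(2), and since finitely generated graded projective
modules are free, part (3) follows once we find $t\notin I_3(\mcQ_C)$ with
$2t\in I_3(\mcQ_C)$. We do this in the two examples below.

\begin{exa}
Number six concentric circles $1,\dots,6$ from the outside, and give them
weights $2,-2,0,0,2,-2$. The tree $\mathsf T$ is a path, and folding it shows
that
\[ 12\,|\,3\,|\,4\,|\,56\qquad\text{and}\qquad16\,|\,25\,|\,34 \]
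belong to $\mcQ_C$. Every other member is a coarsening of one of these. Indeed,
balance forces either $1\sim2$ and $5\sim6$, or $1\sim6$ and $2\sim5$, and a map
to a tree which identifies the edges $2,5$ also identifies $3,4$. Since
$y_{B\sqcup B'}\in(y_B,y_{B'})$, the two displayed partitions suffice to
generate $I_3$. Put $t=y_{16}\,y_3\,(1+\tau_{1256}\tau_4)$. Then
\[ 2t=y_3\cdot y_{16}y_{25}y_{34}+y_{16}\cdot y_{1256}\,y_3y_4\ \in I_3. \]
Now reduce modulo $2$ and set $\tau_{12}=\tau_{56}=1$. Any product of three
factors from the first partition becomes zero, and so does
$y_{16}y_{25}=y_{16}^2$. But $t$ becomes $y_{16}y_3y_4\ne0$. Hence
$t\notin I_3$.
\end{exa}

\begin{exa}
Place twelve circles side by side, and index them by the set $E$ of edges of a
cube. Every partition of $E$ lies in $\mcQ(\mathsf T)$. For $i=1,2,3$, let $A_i$
consist of the four edges parallel to the $i$-th axis, and let $B_i,B_i'$ be the
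edge sets of the two faces perpendicular to it. Let $\mathcal U\subset\mathbb Q^E$
be the span of the indicator vectors of the $A_i$ and $B_i$. Choose an even
integer vector of weights that is orthogonal to $\mathcal U$, but to none of the
finitely many $0/1$ vectors outside $\mathcal U$.

On $A_1$, the vector $\sum_i(a_i1_{A_i}+b_i1_{B_i})$ takes the values $a_1$,
$a_1+b_2$, $a_1+b_3$ and $a_1+b_2+b_3$. If these lie in $\{0,1\}$, then
$b_2b_3=0$. By symmetry, at most one $b_i$ is nonzero for a $0/1$ vector. So the
balanced sets are the unions of blocks of one of the four partitions
\[ A_1|A_2|A_3,\qquad A_i|B_i|B_i'\quad(i=1,2,3), \]
and these are the only members of $\mcQ_C$ with at least three blocks. It
follows that $I_3=y_E\,\mathfrak b$, where $\mathfrak b$ is generated by
$y_{A_1}y_{A_2}$ and the three products $y_{A_i}y_{B_i}$.

Put $t=y_E\,y_{B_1}y_{B_2}y_{B_3}$. Since $y_E\in(y_{A_1},y_{A_2},y_{A_3})$, we
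have $2t=y_Et\in I_3$. The annihilator of $y_E$ is $(1+\tau_E)$, so $t\in I_3$
would imply $y_{B_1}y_{B_2}y_{B_3}\in\mathfrak b+(1+\tau_E)$. Reduce modulo $2$
and set all $\tau_{A_i}=1$. This kills the latter ideal. It does not kill
$y_{B_1}y_{B_2}y_{B_3}$, because the $B_i$ are linearly independent modulo the
$A_i$. Hence $t\notin I_3$.
\end{exa}

\end{document}
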